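\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Birkhoff--Lewis Bound for DP-Colorings\\ and a Question of Thomassen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1946 Birkhoff and Lewis proved that for $m \geq 5$, a planar graph on $n \geq 3$ vertices has at least $m(m-1)(m-2)(m-3)^{n-3}$ proper $m$-colorings. For the list color function $P_\ell(G,m)$ and the DP color function $P_{DP}(G,m)$, only exponentially smaller bounds have been available. We prove that the Birkhoff--Lewis bound itself holds for $P_{DP}(G,m)$, and hence for $P_\ell(G,m)$, whenever $m \geq 28$, with equality exactly for stacked triangulations. The range $5 \leq m \leq 27$ remains open. We also show that once $m$ exceeds an absolute constant, $k$-trees minimize the DP color function among graphs with no $K_{k+2}$ minor when $k \leq 5$, and that this fails for every $k \geq 6$. Both results come from a lower bound on $P_{DP}(G,m)$ whose error does not depend on the maximum degree. Finally, we answer a question of Thomassen from 2009 by constructing, for every $m \geq 3$, a graph $G$ with $P_\ell(G,m)=1$. For $m=3$ our graph is planar and has $13$ vertices.
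\end{abstract}

\section{Introduction}\label{intro}

Every graph considered here is finite and simple. We write $[m]$ for $\{1,\ldots,m\}$, $G[S]$ for the subgraph of $G$ induced by $S$, and $T(G)$ for the number of triangles in $G$. A \emph{$k$-tree} is a graph built from $K_k$ by repeatedly adding a vertex whose neighborhood is a $k$-clique. The planar $3$-trees are the \emph{stacked triangulations}. For $n \geq k$, let
$$B_k(n,m) = m(m-1)\cdots(m-k+1)(m-k)^{n-k}.$$

\subsection{The Chromatic Polynomial and the List Color Function}

The \emph{chromatic polynomial} $P(G,m)$ counts the proper colorings of $G$ with colors from $[m]$. If $G$ is a $k$-tree on $n$ vertices, then $P(G,m)=B_k(n,m)$. A classical theorem says that no planar graph has fewer colorings than a stacked triangulation.

\begin{thm}[Birkhoff and Lewis~\cite{BL46}]\label{thm: BL}
If $G$ is a planar graph on $n \geq 3$ vertices and $m \geq 5$, then $P(G,m) \geq B_3(n,m)$.
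\end{thm}

An \emph{$m$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $m$ colors, and a \emph{proper $L$-coloring} is a proper coloring in which each vertex uses a color from its list. The \emph{list color function} $P_\ell(G,m)$, introduced by Kostochka and Sidorenko~\cite{KS92}, is the least number of proper $L$-colorings over all $m$-assignments $L$. The graph $G$ is \emph{$m$-choosable} when $P_\ell(G,m)>0$.

Donner~\cite{D92} proved that $P_\ell(G,m)=P(G,m)$ when $m$ is large in terms of $G$. Zhang and Dong~\cite{ZD26} recently showed that $m \geq 23.41\Delta$ suffices for graphs of maximum degree $\Delta \geq 3$. Results of this kind do not carry Theorem~\ref{thm: BL} over to lists for any fixed $m$, because the threshold is unbounded even for the planar graphs $K_{2,l}$~\cite{KK22}.

The search for a list version of Theorem~\ref{thm: BL} goes back to Thomassen, who showed that planar graphs are $5$-choosable~\cite{T94} and later that $P_\ell(G,5) \geq 2^{n/9}$~\cite{T07}. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BG22} raised this to $5^{n/4}$. By comparison, $B_3(n,5)=60\cdot 2^{n-3}$. Thomassen also asked how small a nonzero value of the list color function can be.

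\begin{ques}[Thomassen~\cite{T09}]\label{ques: one}
Is there a graph $G$ and an integer $m>2$ with $P_\ell(G,m)=1$?
\end{ques}

For $m=2$, the theta graph $\Theta_{2,2,4}$ is an example (see~\cite{KN16}).

\subsection{The DP Color Function}

DP-coloring is a generalization of list coloring due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}. An \emph{$m$-fold cover} of $G$ is a pair $\mathcal{H}=(L,H)$, where $H$ is a graph whose vertex set is partitioned into $m$-cliques $L(v)$, one for each $v \in V(G)$. For distinct $u$ and $v$, the edges of $H$ between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv \in E(G)$. An \emph{$\mathcal{H}$-coloring} is an independent set of $H$ that meets every $L(v)$.

Kaul and Mudrock~\cite{KM21} defined the \emph{DP color function} $P_{DP}(G,m)$ as the least number of $\mathcal{H}$-colorings over all $m$-fold covers $\mathcal{H}$ of $G$. It satisfies
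$$P_{DP}(G,m) \leq P_\ell(G,m) \leq P(G,m),$$
and they proposed it as a tool for problems about the list color function, mentioning Question~\ref{ques: one} in particular. They proved that the three functions agree on chordal graphs, but that $P_{DP}(G,m)<P(G,m)$ for all large $m$ when $G$ has even girth. They also showed that every $n$-vertex graph satisfies
\begin{equation}\label{eq: upper}
P_{DP}(G,m) \leq m^n\left(1-\frac1m\right)^{|E(G)|}.
\end{equation}

Much of the later work fixes $G$ and lets $m$ grow. For example, Mudrock and Thomason~\cite{MT21} proved that $P(G,m)-P_{DP}(G,m)=O(m^{n-3})$, and Kaul, Mudrock, Sharma, and Ullyot~\cite{KMSU26} determined $P_{DP}(G,m)$ for bipartite $G$ when $m$ is exponentially large in $|E(G)|$. For fixed $m$, Postle and Smith-Roberge~\cite{PS23} proved that planar graphs satisfy $P_{DP}(G,5) \geq 2^{cn}$ for some $c>0$; see also~\cite{DS26}. To our knowledge, the following question has not been answered affirmatively for any $m \geq 5$, even with $P_\ell$ in place of $P_{DP}$.

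\begin{ques}\label{ques: BL}
For which $m$ does every planar graph $G$ on $n \geq 3$ vertices satisfy $P_{DP}(G,m) \geq B_3(n,m)$?
\end{ques}

The value $m=4$ fails, since there are planar graphs that are not $4$-choosable~\cite{V93}.

\subsection{Outline of Results and Open Questions}

Our main result answers Question~\ref{ques: BL} for all but finitely many $m$. We prove it in Section~\ref{planar}.

\begin{thm}\label{thm: planar}
If $G$ is a planar graph on $n \geq 3$ vertices and $m \geq 28$, then $P_{DP}(G,m) \geq B_3(n,m)$. Equality holds if and only if $G$ is a stacked triangulation.
\end{thm}

The proof of Theorem~\ref{thm: BL} identifies pairs of vertices, an operation that does not preserve covers of simple graphs. We instead analyze a random greedy coloring. Given an ordering of $V(G)$, let $N^-(v)$ be the set of neighbors of $v$ that precede $v$, and let $d_v=|N^-(v)|$. Let $t_v$ be the number of edges inside $N^-(v)$, and let $f_v=\binom{d_v}{2}-t_v$ be the number of nonadjacent pairs in $N^-(v)$. Then
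$$\sum_v d_v=|E(G)| \quad \text{and} \quad \sum_v t_v=T(G).$$
Greedy coloring gives $P_{DP}(G,m) \geq \prod_v (m-d_v)$ when $m>\max_v d_v$~\cite{KM21}. In Section~\ref{greedy} we show that each nonadjacent pair improves this bound by a factor of about $1+m^{-2}$.

\begin{thm}\label{thm: greedy}
Suppose $D,m \in \N$ and $s=m-D \geq 1$. Let
$$\gamma(m,D)=\frac{1}{s\left(m-\frac{D+1}{2}\right)}\left(1-\frac{3D-2}{2s}-\frac{D(D-1)}{2s(s+1)}\right).$$
If $V(G)$ is ordered so that $d_v \leq D$ for every $v$, then
$$P_{DP}(G,m) \geq \prod_{v \in V(G)} (m-d_v)\, e^{\gamma(m,D) f_v}.$$
\end{thm}

A graph with such an ordering is called \emph{$D$-degenerate}.

\begin{cor}\label{cor: sparse}
If $G$ is a $D$-degenerate graph on $n$ vertices and $m \geq 4D$, then
$$P_{DP}(G,m) \geq m^n\left(1-\frac1m\right)^{|E(G)|}\exp\left(-\frac{T(G)}{m^2}-\frac{2D^2|E(G)|}{m^3}\right).$$
\end{cor}

Thus~\eqref{eq: upper} is nearly tight for all sparse triangle-free graphs. Related estimates in terms of the maximum degree were obtained by Fadnavis~\cite{F15} for the chromatic polynomial and by Bernshteyn, Brazelton, Cao, and Kang~\cite{BB23} for triangle-free graphs. Independence from the maximum degree is what allows us to treat minor-closed classes. In Section~\ref{minors} we determine which excluded complete minors admit an analogue of Theorem~\ref{thm: planar}.

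\begin{thm}\label{thm: minors}
There is an $N \in \N$ for which the following holds. If $k \in [5]$, $m \geq N$, and $G$ is a graph on $n>k$ vertices with no $K_{k+2}$ minor, then $P_{DP}(G,m) \geq B_k(n,m)$, with equality if and only if $G$ is a $k$-tree. For each $k \geq 6$, some graph with no $K_{k+2}$ minor violates this inequality for all large $m$.
\end{thm}

In Section~\ref{one} we show that the answer to Question~\ref{ques: one} is yes for every $m$.

\begin{thm}\label{thm: one}
For every $m \geq 3$ there is a graph $G$ with $P_\ell(G,m)=1$. For $m=3$ there is a planar such graph on $13$ vertices.
\end{thm}

We have not tried to optimize the constant $28$, but our method does not reach $m=5$. We leave the following question open.

\begin{ques}
Does the inequality in Theorem~\ref{thm: planar} hold when $5 \leq m \leq 27$?
\end{ques}

\section{A Random Greedy Bound}\label{greedy}

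The idea is that two nonadjacent members of $N^-(v)$ forbid the same color at $v$ with probability close to $1/m$, whatever the cover is. Dvo\v{r}\'{a}k, Norin, and Postle~\cite{DNP19} used random greedy colorings in a related way, to bound from below the probability that one vertex receives a given color.

We will twice use the following inequality, which is checked by cross-multiplying:
\begin{equation}\label{eq: mediant}
\frac{\alpha+h/s}{\beta+h} \geq \frac{\alpha}{\beta} \quad \text{whenever } \alpha \leq 1,\ \beta \geq s>0, \text{ and } h \geq 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: greedy}]
Let $\mathcal{H}=(L,H)$ be an $m$-fold cover of $G$. Adding edges to $H$ creates no new colorings, so we may assume that the matching above each edge $uv$ is perfect. We view it as a bijection $\pi_{uv}:L(u) \to L(v)$.

Process the vertices in order. At $v$, choose $X_v$ uniformly at random from
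$$A_v=L(v) \setminus \{\pi_{uv}(X_u) : u \in N^-(v)\}.$$
We have $|A_v|=m-d_v+J_v \geq s$, where $J_v$ is the number of $c \in N^-(v)$ such that $\pi_{cv}(X_c)=\pi_{av}(X_a)$ for some $a \in N^-(v)$ preceding $c$. The outcomes of the process are exactly the $\mathcal{H}$-colorings, and each occurs with probability $\prod_v |A_v|^{-1}$, where the sets $A_v$ are those it determines. By Jensen's inequality, the number of $\mathcal{H}$-colorings is
$$\E\Big[\prod_v |A_v|\Big] \geq \exp\Big(\sum_v \E[\ln |A_v|]\Big).$$
So it suffices to show that $\E[\ln|A_v|] \geq \ln(m-d_v)+\gamma(m,D)f_v$ for each $v$. This is clear when $d_v \leq 1$, so fix a vertex $v$ with $d=d_v \geq 2$.

For distinct vertices $a,b$ and any bijection $\theta:L(a) \to L(b)$,
\begin{equation}\label{eq: collide}
\Pr[X_b=\theta(X_a)] \leq \frac1s.
\end{equation}
To see this, condition on all choices made before the later of $a$ and $b$. In particular, $\E[J_c] \leq \binom D2/s$ for every vertex $c$.

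Fix $c \in N^-(v)$. Let $R$ be the set of vertices of $N^-(v)$ that precede $c$ and are not adjacent to $c$, and let $r_c=|R|$. For $a \in R$, let $y_a=\pi_{vc}(\pi_{av}(X_a)) \in L(c)$. Let $M$ be the number of elements of $A_c$ that equal some $y_a$, and let $p_c$ be the probability that $X_c$ equals some $y_a$. When this event occurs, $c$ is counted by $J_v$. The elements $y_a$ and the set $A_c$ are determined before $X_c$ is chosen, so $p_c=\E[M/|A_c|]$.

If $y_a \notin A_c$, then $y_a=\pi_{bc}(X_b)$ for some $b \in N^-(c)$. Here $b \neq a$, because $a$ is not adjacent to $c$. By~\eqref{eq: collide}, each $y_a$ lies outside $A_c$ with probability at most $d_c/s$, and any two of the $y_a$ coincide with probability at most $1/s$. Hence
$$\E[M] \geq r_c-\frac{r_cd_c}{s}-\frac1s\binom{r_c}{2} \geq r_c\left(1-\frac{d_c}{s}-\frac{d-2}{2s}\right),$$
where we used $r_c \leq d-1$. Since $J_c$ is a nonnegative integer and $0 \leq M \leq r_c$,
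$$\frac{M}{|A_c|}=\frac{M}{m-d_c+J_c} \geq \frac{1}{m-d_c}\left(M-\frac{r_cJ_c}{s+1}\right).$$
Taking expectations and applying~\eqref{eq: mediant} with $\beta=s$ and $h=D-d_c$ gives
$$p_c \geq \frac{r_c}{m-d_c}\left(1-\frac{d_c}{s}-\frac{d-2}{2s}-\frac{\binom D2}{s(s+1)}\right) \geq \frac{r_c\alpha_d}{s},$$
where
$$\alpha_d=1-\frac Ds-\frac{d-2}{2s}-\frac{\binom D2}{s(s+1)}.$$
Since $\sum_{c \in N^-(v)} r_c=f_v$, we obtain $\E[J_v] \geq f_v\alpha_d/s$.

Now $0 \leq J_v \leq d-1$. Concavity of the logarithm and the inequality $\ln(b/a) \geq 2(b-a)/(a+b)$ for $b \geq a>0$ give
$$\ln|A_v|-\ln(m-d) \geq \frac{J_v}{d-1}\ln\frac{m-1}{m-d} \geq \frac{J_v}{m-\frac{d+1}{2}}.$$
Finally, \eqref{eq: mediant} with $\alpha=\alpha_D$, $\beta=m-\frac{D+1}{2}$, and $h=\frac{D-d}{2}$ shows that
$$\frac{\alpha_d}{s\left(m-\frac{d+1}{2}\right)} \geq \frac{\alpha_D}{s\left(m-\frac{D+1}{2}\right)}=\gamma(m,D).$$
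Therefore $\E[\ln|A_v|] \geq \ln(m-d)+\gamma(m,D)f_v$, as required.
\end{proof}

When $m$, $D$, and the ordering are understood, we call
$$\omega(v)=\ln(m-d_v)+\gamma(m,D)f_v$$
the \emph{weight} of $v$. Theorem~\ref{thm: greedy} says that $\ln P_{DP}(G,m)$ is at least the total weight.

\begin{lem}\label{lem: expand}
If $m \geq 4D$ and $d_v \leq D$, then
$$\omega(v) \geq \ln m-\frac{d_v}{m}-\frac{d_v/2+t_v}{m^2}-\frac{2D^2d_v}{m^3}.$$
\end{lem}

\begin{proof}
Since $s \geq 3m/4$, we have
$$\gamma(m,D) \geq \frac1{m^2}\left(1-\frac{2D}{m}-\frac{8D^2}{9m^2}\right) \geq \frac1{m^2}-\frac{3D}{m^3}.$$
Also, $\ln(1-u) \geq -u-u^2/2-u^3/2$ for $0 \leq u \leq 1/4$. Apply this with $u=d_v/m$, and use $f_v \leq Dd_v/2$ and $f_v-d_v^2/2=-d_v/2-t_v$.
\end{proof}

Summing Lemma~\ref{lem: expand} over all vertices and using $\ln(1-1/m) \leq -1/m-1/(2m^2)$ proves Corollary~\ref{cor: sparse}.

\section{Planar Graphs}\label{planar}

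Throughout this section $D=5$, $m \geq 28$, and $x=m-3$. Then $s \geq 23$ and $x=s+2$, so
\begin{equation}\label{eq: gamma}
x^2\gamma(m,5)=1-\frac{9}{2s}-\frac{13}{s^2}-\frac{10(s+2)}{s^2(s+1)} \geq \frac34.
\end{equation}
Indeed, the three subtracted terms decrease with $s$, and at $s=23$ their sum is less than $0.24$. We need one more numerical estimate.

\begin{lem}\label{lem: numeric}
There are numbers $\lambda$ and $\sigma_0,\ldots,\sigma_5 \geq 0$, with $\sigma_3=3/4$ and $\sigma_4=1/2$, such that for each $d \in \{0,\ldots,5\}$,
$$x^2\ln\frac{m-d}{x}+\frac34\binom d2-\frac32 \geq \lambda(d-3)+\sigma_d.$$
\end{lem}

\begin{proof}
Let $j=d-3$. For $|u| \leq 1/4$ we have $\ln(1-u) \geq -u-u^2/2-u^3/3-u^4/3$. Hence
$$x^2\ln\frac{m-d}{x} \geq -jx-\frac{j^2}{2}-\frac{j^3+j^4/x}{3x}.$$
Since $x \geq 25$, the quantity $j^3+j^4/x-5j$ is nonpositive for $j \in \{-3,0,1,2\}$ and is at most $4.04$ for $j \in \{-2,-1\}$. Moreover, $4.04/(3x)<1/18$ and
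$$-\frac{j^2}{2}+\frac34\binom d2-\frac32=2j+\frac{d(5-d)}{8}.$$
So we may take $\lambda=2-x-5/(3x)$, with $\sigma_d=d(5-d)/8-1/18$ for $d \in \{1,2\}$ and $\sigma_d=d(5-d)/8$ otherwise.
\end{proof}

The next lemma handles the part of a triangulation that lies inside an innermost triangle.

\begin{lem}\label{lem: piece}
Suppose $F$ is a plane triangulation whose outer triangle has vertex set $K$, and every other triangle of $F$ bounds a face. Let $W=V(F) \setminus K$, and suppose $w=|W| \geq 2$. Then $V(F)$ has an ordering beginning with $K$ such that $d_v \leq 5$ for all $v$ and $\sum_{v \in W}\omega(v)>w\ln x$.
\end{lem}

\begin{proof}
Suppose $W' \subseteq W$ is nonempty. The planar graph $F[K \cup W']$ has at most $3|W'|$ edges meeting $W'$. If every vertex of $W'$ had degree at least $6$ in this graph, then $F[W']$ would have $3|W'|$ edges, which planarity forbids. So some vertex of $W'$ has degree at most $5$ in $F[K \cup W']$.

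Delete the vertices of $W$ one at a time, always choosing one of least current degree among those that remain in $W$. List $K$ first, followed by $W$ in the reverse order of deletion. For $v \in W$, the number $d_v$ is the degree of $v$ when it is deleted, so $d_v \leq 5$. Since $F$ has $3w+3$ edges and $2w+2$ triangles,
$$\sum_{v \in W} d_v=3w \quad \text{and} \quad \sum_{v \in W} t_v=2w+1.$$

No vertex of $W$ has degree $3$ in $F$, since its neighbors would form a triangle with exactly one vertex inside. Thus, in the order of deletion, the values $d_v$ begin at $4$ or $5$. They drop by at most one at each step, and their average is $3$. It follows that both $4$ and $3$ occur among them. By~\eqref{eq: gamma} and Lemma~\ref{lem: numeric},
\begin{align*}
x^2\sum_{v \in W}(\omega(v)-\ln x) &\geq \sum_{v \in W}\left(x^2\ln\frac{m-d_v}{x}+\frac34\binom{d_v}{2}\right)-\frac34(2w+1)\\
&\geq \sum_{v \in W}\sigma_{d_v}-\frac34 \ \geq\ \sigma_3+\sigma_4-\frac34>0. \qedhere
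\end{align*}
\end{proof}

We can now prove our main result, which we restate.

\begin{customthm}{\bf \ref{thm: planar}}
If $G$ is a planar graph on $n \geq 3$ vertices and $m \geq 28$, then $P_{DP}(G,m) \geq B_3(n,m)$. Equality holds if and only if $G$ is a stacked triangulation.
\end{customthm}

\begin{proof}
First suppose $G$ is a plane triangulation. We show by induction on $n$ that $V(G)$ has an ordering with all $d_v \leq 5$ and total weight at least $\ln B_3(n,m)$, where the inequality is strict unless $G$ is stacked. The case $n=3$ is clear.

For $n \geq 4$, choose a triangle $K$, possibly the outer one, such that the set $W$ of vertices inside $K$ is nonempty and as small as possible. Then $G-W$ is a triangulation, and we order it by the induction hypothesis. If $|W|=1$, place the vertex of $W$ last. Its weight is $\ln x$, and $G$ is stacked whenever $G-W$ is. If $|W| \geq 2$, then by the minimality of $W$, Lemma~\ref{lem: piece} applies to $G[K \cup W]$. Append $W$ in the order given by that lemma. All neighbors of $W$ lie in $K \cup W$, so this adds more than $|W|\ln x$ to the total weight. The induction is complete, and Theorem~\ref{thm: greedy} gives the desired bound for triangulations.

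A stacked triangulation attains the bound, since $P_{DP}(G,m) \leq P(G,m)=B_3(n,m)$. Finally, suppose $G$ is a proper spanning subgraph of a triangulation $G^+$. Every cover of $G$ is a cover of $G^+$, so $P_{DP}(G,m) \geq P_{DP}(G^+,m)$. This exceeds $B_3(n,m)$ unless $G^+$ is stacked. If $G^+$ is stacked, order $V(G)$ as in the construction of $G^+$. Then $P_{DP}(G,m) \geq \prod_v(m-d_v)>B_3(n,m)$, because $G$ lacks an edge of $G^+$.
\end{proof}

\section{Excluding a Complete Minor}\label{minors}

Fix $k \in [5]$, and let $\mathcal{G}_k$ be the class of graphs with no $K_{k+2}$ minor. In place of Euler's formula we use the following result of Albar and Gon\c{c}alves, which builds on work of Nevo~\cite{N07}.

\begin{thm}[\cite{AG18}]\label{thm: AG}
If $k \in [5]$ and $F \in \mathcal{G}_k$ has an edge, then some edge of $F$ lies in at most $k-1$ triangles.
\end{thm}

For a graph $F$ on $n \geq k$ vertices, let $\kappa(F)$ be the number of $(k+1)$-cliques in $F$, and let
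$$\delta(F)=\binom k2+k(n-k)-|E(F)|, \qquad \tau(F)=\binom k3+\binom k2(n-k)-T(F).$$
So $\delta$ and $\tau$ measure how many fewer edges and triangles $F$ has than a $k$-tree. In the next lemma, $\delta \geq 0$ is a theorem of Mader~\cite{M68}, and $\tau \geq 0$ follows from the contraction argument of Wood~\cite{W16}. We extend that argument to obtain the third inequality.

\begin{lem}\label{lem: stable}
Let $C=1+(k+1)\binom{2k-1}{k-1}$. If $F \in \mathcal{G}_k$ has $n \geq k$ vertices, then $\delta(F) \geq 0$, $\tau(F) \geq 0$, and
$$n-k \leq \kappa(F)+C(\delta(F)+\tau(F)).$$
\end{lem}

\begin{proof}
We use induction on $n$. The cases in which $n=k$ or $F$ is edgeless are immediate. Otherwise, Theorem~\ref{thm: AG} gives an edge $uv$ whose set $S$ of common neighbors has size $j \leq k-1$. Let $F'$ be obtained by contracting $uv$ to a vertex $z$.

Call a clique of $F'$ \emph{new} if it is not the image of a clique of the same size in $F$, and let $\nu$ be the number of new triangles. The contraction destroys $j$ triangles and merges $|E(F[S])|$ pairs of triangles. Hence
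$$\delta(F)-\delta(F')=k-1-j \geq 0$$
and
$$\tau(F)-\tau(F')=\binom k2-j-|E(F[S])|+\nu \geq \nu.$$
This proves the first two inequalities. Let $\rho \geq \nu$ be the sum of these two differences. It remains to show that $\kappa(F')+1 \leq \kappa(F)+C\rho$.

A new $(k+1)$-clique contains $z$, a vertex not adjacent to $u$ in $F$, and a vertex not adjacent to $v$ in $F$. So each of its vertices other than $z$ lies in $S$ or in a new triangle. If $\nu=0$, there are no new $(k+1)$-cliques. If $\nu \geq 1$, then each of them consists of $z$ and a $k$-clique inside a fixed set of at most $2\nu+k-1 \leq (k+1)\nu$ vertices. By the induction hypothesis, every subgraph of $F'$ has average degree less than $2k$, so $F'$ is $(2k-1)$-degenerate. Any $y$ of its vertices therefore span at most $\binom{2k-1}{k-1}y$ cliques of size $k$. Thus there are at most $(C-1)\nu$ new $(k+1)$-cliques.

If $\rho \geq 1$, this gives $\kappa(F')+1 \leq \kappa(F)+C\rho$. If $\rho=0$, then $\nu=0$ and $S \cup \{u,v\}$ is a $(k+1)$-clique. The contraction destroys this clique, so $\kappa(F')+1 \leq \kappa(F)$.
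\end{proof}

For the rest of this section, let $D=2k$ and $m>2D^2k(k+1)C$.

\begin{lem}\label{lem: atom}
Suppose $F \in \mathcal{G}_k$ has $n>k$ vertices and $\kappa(F)=0$. Then every ordering of $V(F)$ with all $d_v \leq D$ has total weight greater than $\ln B_k(n,m)$. Such an ordering exists, and it can be chosen to begin with any given $k$-clique.
\end{lem}

\begin{proof}
For $0 \leq d \leq k$ we have
$$\ln(m-d) \leq \ln m-\frac dm-\frac{d/2+\binom d2}{m^2}.$$
Sum this over the $n$ factors of $B_k(n,m)$, and sum Lemma~\ref{lem: expand} over $V(F)$. Writing $\delta=\delta(F)$ and $\tau=\tau(F)$, we get
$$\sum_v\omega(v)-\ln B_k(n,m) \geq \frac{\delta}{m}+\frac{\delta/2+\tau}{m^2}-\frac{2D^2|E(F)|}{m^3} \geq \frac{\delta+\tau}{m^2}-\frac{2D^2kn}{m^3}.$$
By Lemma~\ref{lem: stable}, $n \leq (k+1)(n-k) \leq (k+1)C(\delta+\tau)$. So the right side is positive.

As noted above, $F$ is $(2k-1)$-degenerate. If $K$ is a $k$-clique and $W' \subseteq V(F) \setminus K$ is nonempty, then $\delta(F[K \cup W']) \geq 0$ says that at most $k|W'|$ edges of $F[K \cup W']$ meet $W'$. So some vertex of $W'$ has degree at most $2k$ in that graph. Deleting such vertices one at a time and reversing their order gives an ordering that begins with $K$.
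\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: minors}]
Suppose $G \in \mathcal{G}_k$ has $n>k$ vertices. If $G$ has no $k$-clique, then Lemma~\ref{lem: atom} and Theorem~\ref{thm: greedy} give $P_{DP}(G,m)>B_k(n,m)$. So suppose $G$ has a $k$-clique $K$. We show by induction on $n \geq k$ that $V(G)$ has an ordering with all $d_v \leq D$ and total weight at least $\ln B_k(n,m)$, where the inequality is strict unless $G$ is a $k$-tree. The case $n=k$ is clear.

For $n>k$, choose a smallest nonempty set $W \subseteq V(G) \setminus K$ whose set $K'$ of neighbors outside $W$ is a clique. Such a set exists because $V(G) \setminus K$ qualifies. By minimality $G[W]$ is connected, and contracting it shows that $|K'| \leq k$. Order $G-W$ by the induction hypothesis. If $|W|=1$, place its vertex last. Its weight is $\ln(m-|K'|) \geq \ln(m-k)$, with equality only when $|K'|=k$, so the induction step holds.

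Now suppose $|W| \geq 2$, and let $F_0=G[W \cup K']$. We claim that $F_0$ has no $(k+1)$-clique $Q$. Otherwise $Q$ meets $W$. Every vertex of $Q \cap W$ has a neighbor outside $Q$, since it would otherwise be a smaller choice than $W$. A component of $F_0-Q$ contained in $W$ would also be a smaller choice, so every component meets the clique $K'$. Hence $F_0-Q$ is connected and contains a neighbor of every vertex of $Q$. This gives a $K_{k+2}$ minor, which proves the claim.

Form $F$ from $F_0$ by adding new vertices that complete $K'$ to a $k$-clique and have no other neighbors. Then $F \in \mathcal{G}_k$ and $\kappa(F)=0$. Apply Lemma~\ref{lem: atom} with this $k$-clique first. The clique has total weight $\ln B_k(k,m)$, so the vertices of $W$ have total weight greater than $|W|\ln(m-k)$. Appending them to the ordering of $G-W$ does not change their weights. This completes the induction, and Theorem~\ref{thm: greedy} gives the inequality. Every $k$-tree attains equality because $P_{DP}(G,m) \leq P(G,m)$.

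Finally, suppose $k \geq 6$, and let $G$ be obtained from $K_{k+4}$ by deleting five disjoint edges. A $K_{k+2}$ minor of $G$ would have at least $k$ branch sets of size one, but $G$ has clique number $k-1$. So $G$ has no such minor. Since $G$ has one more edge than a $k$-tree on $k+4$ vertices, comparing the coefficients of $m^{k+3}$ shows that $P_{DP}(G,m) \leq P(G,m)<B_k(k+4,m)$ for all large $m$.
\end{proof}

\section{Graphs with List Color Function Equal to One}\label{one}

To prove Theorem~\ref{thm: one} we need graphs that can be colored from every $m$-assignment and are uniquely colorable from one of them. As in the standard analysis of $K_{m,m^m}$ (see~\cite{ERT79}), we attach gadgets that can each rule out only a few colorings of a small base graph. The difficulty is that every gadget must also be uniquely colorable once the base has its one surviving coloring.

Given a vertex $h$ and a set $A$ of vertices with $h \notin A$, a \emph{reader on $(h,A)$} consists of three new vertices $u,u',y$. Both $u$ and $u'$ are adjacent to all of $A \cup \{h\}$, and $y$ is adjacent to all of $A \cup \{u,u'\}$.

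\begin{lem}\label{lem: reader}
Suppose the vertices $u,u',y$ of a reader on $(h,A)$ have lists $U,U',Y$ of size $|A|+2$. If a coloring of $A \cup \{h\}$ does not extend to the reader, then the set of colors it uses is $U \cap U'$, and the color of $h$ is the only element of $(U \cap U') \setminus Y$.
\end{lem}

\begin{proof}
Let $U_0,U_0',Y_0$ be the sets of colors still available at $u,u',y$. Then $U_0$ and $U'_0$ are nonempty and $|Y_0| \geq 2$. Since the coloring does not extend, $Y_0=\{z,z'\}$ for all $z \in U_0$ and $z' \in U_0'$. So $U_0=\{z\}$ and $U'_0=\{z'\}$ with $z \neq z'$. It follows that $A \cup \{h\}$ receives $|A|+1$ distinct colors, and these form $U \cap U'$. Also, $Y$ consists of $z$, $z'$, and the colors on $A$.
\end{proof}

Given an edge $ab$, an \emph{octahedron on $ab$} consists of four new vertices $u,u',y,y'$. Both $u$ and $u'$ are adjacent to $a,b,y,y'$, and the remaining new edges are $ay$, $by'$, and $yy'$.

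\begin{lem}\label{lem: octa}
Suppose the vertices $u,u',y,y'$ of an octahedron on $ab$ have lists $U,U',Y,Y'$ of size $3$. Then at most two proper colorings of the edge $ab$ fail to extend to the octahedron.
\end{lem}

\begin{proof}
Call a pair $(p,q)$ of distinct colors \emph{bad} if coloring $a$ with $p$ and $b$ with $q$ does not extend. Call it \emph{special} if $Y \setminus Y'=\{p\}$ and $Y' \setminus Y=\{q\}$. At most one pair is special, so we may assume that some nonspecial pair is bad. For a nonspecial bad pair $(p,q)$, let
$$U_0=U \setminus \{p,q\}, \quad U_0'=U' \setminus \{p,q\}, \quad Y_0=Y \setminus \{p\}, \quad Y_0'=Y' \setminus \{q\}.$$
Since the pair is not special, there is no color $z$ for which $Y_0 \setminus \{z\}$ and $Y_0' \setminus \{z\}$ are the same singleton. So if $u$ and $u'$ could share a color, the coloring would extend. Hence $U_0 \cap U_0'=\emptyset$, which means that $U \cap U' \subseteq \{p,q\}$.

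\emph{Case 1: $|U \cap U'|=2$.} Say $U \cap U'=\{1,2\}$. Every nonspecial bad pair is $(1,2)$ or $(2,1)$. It suffices to show that if both are bad, then $Y=Y'$, as then no pair is special. For both pairs, $u$ and $u'$ are forced to take two distinct colors $z$ and $z'$. Let $Z=Y \setminus \{z,z'\}$ and $Z'=Y' \setminus \{z,z'\}$, which are nonempty. For $\{i,j\}=\{1,2\}$, the sets $Z \setminus \{i\}$ and $Z' \setminus \{j\}$ are the same singleton, or one of them is empty.

If $Z=\{1\}$, then taking $i=2$ forces $Z'=\{1\}$. By symmetry, $Z$ and $Z'$ are the same singleton whenever one of the four sets is empty. Otherwise $Z \setminus \{1\}=Z' \setminus \{2\}=\{c\}$ for some $c \notin \{1,2\}$, and $Z \setminus \{2\}=Z' \setminus \{1\}$ is a singleton containing $c$. Then $Z=Z'=\{c\}$. In either event $Y=Y'$.

\emph{Case 2: $|U \cap U'| \leq 1$.} For a nonspecial bad pair we have $|U_0|+|U_0'| \geq 3$, so say $|U_0'| \geq 2$. Color $u$ with any $z \in U_0$. Hall's theorem applied to the triangle $yy'u'$ shows that $|U_0'|=2$ and that $Y_0$ and $Y_0'$ are contained in $U_0' \cup \{z\}$. If also $|U_0| \geq 2$, then varying $z$ gives $Y_0 \subseteq U_0'$, and by symmetry $Y_0 \subseteq U_0$. This is impossible, so $|U_0|+|U_0'|=3$.

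We may therefore write $U \cap U'=\{1\}$ and $Q=(U \cup U') \setminus \{1\}$, where $|Q|=4$. We have shown that every nonspecial bad pair satisfies
$$\{p,q\}=\{1,c\} \quad \text{and} \quad Y_0 \cup Y_0' \subseteq Q \setminus \{c\} \quad \text{for some } c \in Q.$$
By symmetry, assume that one such pair has $p=1$. Then $Y' \subseteq Q$ and $Y \subseteq Q \cup \{1\}$.

If $1 \in Y$, then every bad pair, special or not, has $p=1$ and $q \in Q \setminus Y$, and $|Q \setminus Y|=2$. If $1 \notin Y$, then a special pair is not bad, since we may color both $u$ and $u'$ with $1$. The only possible bad pairs are then $(1,c)$ with $c \in Q \setminus Y$ and $(c,1)$ with $c \in Q \setminus Y'$, and there are two of these.
\end{proof}

\begin{customthm}{\bf \ref{thm: one}}
For every $m \geq 3$ there is a graph $G$ with $P_\ell(G,m)=1$. For $m=3$ there is a planar such graph on $13$ vertices.
\end{customthm}

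\begin{proof}
Let $G_0$ consist of an edge $ab$, two octahedra on $ab$, and a reader on $(b,\{a\})$. It has $13$ vertices, and it is planar because it is formed by gluing planar graphs along one edge. For any $3$-assignment, the edge $ab$ has at least six proper colorings. By Lemmas~\ref{lem: reader} and~\ref{lem: octa}, at most $1+2+2$ of them fail to extend. So $G_0$ is $3$-choosable.

Now give $a$ and $b$ the list $\{1,2,3\}$, and assign the other lists as follows.
$$\begin{array}{l|cccc}
 & u & u' & y & y'\\ \hline
\text{first octahedron} & \{1,2,3\} & \{1,3,4\} & \{2,3,4\} & \{2,3,4\}\\
\text{second octahedron} & \{1,2,3\} & \{2,3,4\} & \{1,3,4\} & \{1,3,4\}\\
\text{reader} & \{1,2,3\} & \{1,2,4\} & \{2,3,4\} &
\end{array}$$
Suppose the colors on $ab$ are $i$ and $3$ in some order, where $i \in [2]$. In the $i$th octahedron, $u$ must receive $3-i$ and $u'$ must receive $4$. Whichever of $y$ and $y'$ is adjacent to the end of $ab$ colored $3$ then has no color left. The reader rules out coloring $(a,b)$ with $(2,1)$. The remaining coloring $(1,2)$ extends in exactly one way to each gadget, namely by $(3,3,2,4)$, $(3,3,4,1)$, and $(3,4,2)$ in the three rows. Thus $P_\ell(G_0,3)=1$.

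For larger $m$ we use induction with a stronger hypothesis. Call $(G,L,c,A)$ an \emph{$m$-seed} if the following conditions hold.
\begin{enumerate}
\item[(i)] $G$ is $m$-choosable, and $L$ is an $m$-assignment with exactly one proper $L$-coloring $\phi$.
\item[(ii)] $A$ is a set of $m-1$ vertices whose lists contain $c$, and $\phi$ gives them distinct colors, one of which is $c$.
\item[(iii)] Every proper $L$-coloring of $G[\{v : c \in L(v)\}]$ agrees with $\phi$ on $A$.
\end{enumerate}

To build a $3$-seed, let $\Theta=\Theta_{2,2,4}$ be the union of paths $ps_1q$, $ps_2q$, and $pw_1w_2w_3q$. This graph is $2$-choosable~\cite{ERT79}. Give $p,s_2,w_1$ the list $\{5,6\}$, give $s_1,w_2$ the list $\{6,7\}$, and give $q,w_3$ the list $\{5,7\}$. The three paths rule out coloring $(p,q)$ with $(6,7)$, $(6,5)$, and $(5,5)$, respectively, and $(5,7)$ extends in exactly one way.

Add the color $3$ to each of these lists, and join all of $\Theta$ to the vertex $u$ of the first octahedron of $G_0$. The resulting graph is $3$-choosable and has exactly one coloring from these lists. The color $3$ appears in every list on $ab$, on the two octahedra, and on $\Theta$. These vertices alone force the colors on $ab$ to be $1$ and $2$ in some order, and hence force $u$ to receive $3$ and $p$ to receive $5$. So we obtain a $3$-seed with $c=3$ and $A=\{u,p\}$.

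Now suppose $(G,L,c,A)$ is an $m$-seed. Form $G'$ from disjoint copies $G_1,\ldots,G_m$ of $G$ by adding a vertex $h$ adjacent to all of their vertices, and then adding a reader on $(h,A_i)$ for each $i \in [m]$, where $A_i$ is the copy of $A$ in $G_i$.

Consider any $(m+1)$-assignment for $G'$. By Lemma~\ref{lem: reader}, each reader can fail to be colorable for at most one color of $h$, regardless of the colors on $A_i$. So we may give $h$ a color that is safe for all $m$ readers. We then color each $G_i$ using the $m$-choosability of $G$, and extend to the readers. Thus $G'$ is $(m+1)$-choosable.

Let $r,c_1,\ldots,c_m,z,z'$ be new colors, and let $S=\phi(A) \setminus \{c\}$. Define an $(m+1)$-assignment $L'$ as follows. Let $L'(h)=\{r,c_1,\ldots,c_m\}$. In $G_i$, replace $c$ by $c_i$ in every list that contains it, and then add $r$ to every list. Give the vertices $u,u',y$ of the $i$th reader the lists
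$$S \cup \{r,c_i,z\}, \qquad S \cup \{r,c_i,z'\}, \qquad S \cup \{r,z,z'\}.$$

Suppose $h$ receives $c_i$. Each vertex of $G_i$ whose original list contained $c$ is left with that list, with $c$ renamed $r$. By~(iii), the set of colors on $A_i$ is $S \cup \{r\}$. This forces $z$ on $u$ and $z'$ on $u'$, and leaves no color for $y$.

So $h$ must receive $r$. Each $G_i$ is then left with the lists $L$, with $c$ renamed $c_i$, and so has exactly one coloring. The set of colors on $A_i$ is $S \cup \{c_i\}$, which forces the colors $z,z',r$ on $u,u',y$. Hence $G'$ has exactly one proper $L'$-coloring. Every list of $L'$ contains $r$, so $(G',L',r,A_1 \cup \{h\})$ is an $(m+1)$-seed. This completes the induction, and~(i) gives the theorem.
\end{proof}

\end{document}
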